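\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bone}{\mathbf{1}}
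\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\tr}{{}^t\!}

\title{Convergence of Reverse algorithms in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito, Langeveld, and Thuswaldner proved that the $2$-dimensional Reverse algorithm is ergodic and has a negative second Lyapunov exponent. We define Reverse algorithms of order $Q$ in each dimension $d\ge 2$; the case $d=Q=2$ is the original one. For large $Q$ they are ergodic and a.e.\ exponentially convergent, with approximation exponent $1+\frac1d-O(1/\log Q)$, and the same holds for unimodular refinements of them. Thus strongly convergent algorithms with finitely many nonnegative matrices exist in all dimensions. The value $1+\frac1d$ is sharp: no full algorithm with an ergodic probability measure equivalent to Lebesgue measure attains it. For the original Reverse algorithm we improve the known bound for the second exponent without using a computer, determine all ergodic measures for which this exponent is negative, and show that logarithmically many occurrences of one block of substitutions force balancedness.
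\end{abstract}

\maketitle

\section{Introduction}

The Arnoux--Rauzy algorithm \cite{AR} diminishes the largest coordinate of a positive vector by the sum of all the others. Avila and Delecroix \cite{AD} showed that it has a negative second Lyapunov exponent in every dimension. However, it can be iterated forever only on a Lebesgue null set, because it is undefined on the ``hole'' where no coordinate exceeds the sum of the others. In dimension two the hole is a triangle, and one additional branch turns the algorithm into the \emph{Reverse algorithm} of Arnoux and Labb\'e \cite{AL}. Recently, Ito, Langeveld, and Thuswaldner \cite{ILT} proved that the Reverse algorithm is ergodic and, by a computer calculation, that its second Lyapunov exponent satisfies $\lambda_2<-0.020608$.

One of their motivations is a problem in higher dimensions. The experiments of Berth\'e, Steiner, and Thuswaldner \cite{BST21} suggest that the classical algorithms have $\lambda_2>0$ when the dimension is large. As pointed out in \cite{BST21,ILT}, no algorithm with nonnegative matrices was known to be strongly convergent on a set of positive measure in all dimensions. (Algorithms based on lattice reduction, such as \cite{Lag94}, use matrices with negative entries.) In \cite{ILT} a suitable generalization of the Reverse algorithm is proposed as a candidate. We construct such a generalization and prove that its quality of approximation comes arbitrarily close to the best possible one.

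Throughout, $d\ge2$ and $n=d+1$. Let $\Delta=\{\bx\in\R^n_{\ge0}:\|\bx\|_1=1\}$, let $m$ be the normalized Lebesgue measure on $\Delta$, and let $\cM_n$ be the set of nonsingular nonnegative integer $n\times n$ matrices. For $B\in\cM_n$ put
\[
\psi_B(\bx)=\frac{B\bx}{\|B\bx\|_1},\qquad \Delta_B=\psi_B(\Delta).
\]
A family of simplices \emph{tiles} a set if it has this set as its union and the interiors are disjoint.

\begin{definition}[Full algorithm]\label{def:full}
Let $\cP\subset\cM_n$ be a finite set with at least two elements such that the simplices $\Delta_M$, $M\in\cP$, tile $\Delta$. For $\bx\in\Delta_M$ set $M(\bx)=M$ and $f(\bx)=\psi_M^{-1}(\bx)$; the null set where this is ambiguous is ignored. We call $(\Delta,f)$ a \emph{full $d$-dimensional continued fraction algorithm}. It is \emph{unimodular} if $|\det M|=1$ for all $M\in\cP$.
\end{definition}

The columns of $B_k(\bx)=M(\bx)M(f\bx)\cdots M(f^{k-1}\bx)$ are the convergents of $\bx$. If an ergodic invariant probability measure is given, $\lambda_1\ge\dots\ge\lambda_n$ denote the Lyapunov exponents of the cocycle $\tr B_k$. The \emph{uniform approximation exponent} $\eta^*(\bx)$ is the supremum of all $\alpha$ such that
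\[
\big\|\bb-\|\bb\|_1\bx\big\|_1\le\|\bb\|_1^{1-\alpha}
\]
holds for all columns $\bb$ of $B_k(\bx)$ and all large $k$. The algorithm is \emph{exponentially convergent} at $\bx$ if $\eta^*(\bx)>1$. The benchmark is Dirichlet's exponent $1+\frac1d$, which cannot be exceeded for a.e.\ $\bx$.

Let $R_i$ be the identity matrix with its $i$-th row replaced by $(1,\dots,1)$. The matrices $R_1,\dots,R_n$ define the Arnoux--Rauzy algorithm. We have $\Delta_{R_i}=\{\bx\in\Delta:x_i\ge\frac12\}$, so the hole is the polytope
\[
H=\{\bx\in\Delta:\ x_i\le\tfrac12\text{ for all }i\},
\]
with vertices $\frac12(\be_i+\be_j)$, $i\ne j$. For an integer $Q\ge2$ let $V_Q$ be the set of points of $H$ of the form $\bb/\|\bb\|_1$ with $\bb\in\N^n$ and $1\le\|\bb\|_1\le Q$. A \emph{Delaunay triangulation} of $V_Q$ is a triangulation of $H$ with vertices in $V_Q$ such that the open circumscribed Euclidean ball of each $d$-simplex contains no point of $V_Q$. Such triangulations always exist.

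\begin{definition}[Reverse algorithm of order $Q$]\label{def:rev}
Choose a Delaunay triangulation of $V_Q$. Represent each point of $V_Q$ by its largest multiple $\bb\in\N^n$ with $\|\bb\|_1\le Q$. To each $d$-simplex attach a matrix whose columns represent its vertices, in any order. These matrices together with $R_1,\dots,R_n$ define a full algorithm, which we call a \emph{$d$-dimensional Reverse algorithm of order $Q$}.
\end{definition}

Our results hold for all choices in this definition. For $d=Q=2$ there is a single triangle, and we recover the Reverse algorithm of \cite{AL}, whose matrices are
\begin{equation}\label{eq:M}
M_1=R_1,\qquad M_2=R_2,\qquad M_3=R_3,\qquad M_4=\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}.
\end{equation}
A \emph{refinement} of a Reverse algorithm is a full algorithm that keeps $R_1,\dots,R_n$ and replaces each other matrix $M$ by matrices whose simplices tile $\Delta_M$.

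Our first theorem, proved in Section~\ref{sec:erg}, contains \cite[Theorem~1.3]{ILT}.

\begin{theorem}\label{th:erg}
Let $Q=2$ or $Q\ge2d+2$. Each $d$-dimensional Reverse algorithm of order $Q$ has an ergodic invariant probability measure equivalent to $m$.
\end{theorem}

The main result is proved in Section~\ref{sec:lyap}.

\begin{theorem}\label{th:main}
For each $d\ge2$ there are constants $Q_d$ and $C_d$ such that each $d$-dimensional Reverse algorithm of order $Q\ge Q_d$ satisfies $\lambda_2<0$ and
\[
\eta^*(\bx)=1-\frac{\lambda_2}{\lambda_1}\ge1+\frac1d-\frac{C_d}{\log Q}\qquad\text{for a.e.\ }\bx\in\Delta.
\]
Moreover, it has a unimodular refinement that admits an ergodic invariant probability measure equivalent to $m$ and satisfies the same conclusions.
\end{theorem}

In particular, in every dimension there is a positive unimodular algorithm that satisfies the Pisot condition $\lambda_1>0>\lambda_2$ for a measure equivalent to $m$. This is the central hypothesis in the construction of symbolic codings of toral translations in \cite{BST23}, where almost all translations of the tori of dimensions two and three are covered.

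In Section~\ref{sec:dir} we show that the error term in Theorem~\ref{th:main} cannot be removed by any other choice of matrices.

\begin{theorem}\label{th:upper}
Let $d\ge2$. Each full $d$-dimensional algorithm with an ergodic invariant probability measure equivalent to $m$ satisfies
\[
1-\frac{\lambda_2}{\lambda_1}<1+\frac1d.
\]
\end{theorem}

Hence \emph{the supremum of $1-\lambda_2/\lambda_1$ over these algorithms, unimodular or not, equals $1+\frac1d$, and it is not attained}. Strict inequality has been expected since the work of Lagarias \cite{Lag93}; see \cite[Section~1]{BST21}. For particular algorithms it follows from the simplicity of the Lyapunov spectrum \cite{BG,FS}.

Our methods also sharpen the results of \cite{ILT} on the original algorithm. The next theorem, which improves \cite[Theorem~1.4]{ILT}, is proved by hand in Section~\ref{sec:two}.

\begin{theorem}\label{th:two}
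Consider the Reverse algorithm given by \eqref{eq:M}.
\begin{itemize}
\item[(i)] For its absolutely continuous invariant probability measure, $\lambda_2\le-\frac{2601}{10240\,\pi^2}<-0.0257$.
\item[(ii)] Each ergodic shift-invariant probability measure on $\{M_1,M_2,M_3,M_4\}^\N$ has $\lambda_2\le0$. We have $\lambda_2<0$ if and only if at least three of the four matrices occur with positive probability.
\end{itemize}
\end{theorem}

Finally, we turn to words over $\{1,\dots,n\}$. Let $|w|$ be the length of a word $w$, let $|w|_v$ be the number of occurrences of $v$ in $w$, and put $\bl(w)=\tr(|w|_1,\dots,|w|_n)$. The incidence matrix of a substitution $\sigma$ has the columns $\bl(\sigma(j))$. For a sequence $\btau=(\tau_k)_{k\in\N}$ of substitutions write $\tau_{[0,k)}=\tau_0\circ\dots\circ\tau_{k-1}$, and let $\cL_{\btau}$ be the set of factors of all words $\tau_{[0,k)}(j)$. This language is \emph{factor balanced} if for each nonempty word $v$ the difference $|w|_v-|w'|_v$ is bounded over all $w,w'\in\cL_{\btau}$ of equal length.\footnote{As in \cite{PS}, on which the proof in \cite{ILT} relies, the bound may depend on $v$. A bound independent of $v$ fails already for Arnoux--Rauzy words with unbounded weak partial quotients; see \cite{Bow}.} It is \emph{letter balanced} if this holds for $|v|=1$.

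To $R_i$ we attach the substitution $\sigma_i$ given by $i\mapsto i$ and $j\mapsto ji$ for $j\ne i$. For $n=3$ we follow \cite{ILT} and attach $\sigma_4\colon1\mapsto23,\ 2\mapsto31,\ 3\mapsto12$ to $M_4$.

\begin{theorem}\label{th:bal}\leavevmode
\begin{itemize}
\item[(i)] Let $n=3$ and $\btau\in\{\sigma_1,\sigma_2,\sigma_3,\sigma_4\}^\N$. If, for all large $k$, the block $\sigma_1\sigma_2\sigma_3$ occurs at least $4\log k$ times in $\tau_0\cdots\tau_{k-1}$, then $\cL_{\btau}$ is factor balanced.
\item[(ii)] If $4\log k$ is replaced by $\frac25\log k$, then $\cL_{\btau}$ need not even be letter balanced.
\item[(iii)] Take any algorithm from Theorem~\ref{th:main}. Attach $\sigma_i$ to $R_i$, and to each other matrix an arbitrary substitution with this incidence matrix. Then the sequence of substitutions produced by a.e.\ $\bx\in\Delta$ has a factor balanced language.
\end{itemize}
\end{theorem}

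The proof is in Section~\ref{sec:bal}. In \cite[Theorem~1.5]{ILT} the conclusion of (i) is obtained when $(\sigma_1\sigma_2\sigma_3)^9$ has positive density; by (ii), our logarithmic condition has the optimal order. For related results on the Arnoux--Rauzy, Brun, and Cassaigne algorithms see \cite{DHS,CCL}.

Some questions remain open. We do not optimize $Q_d$, our algorithms have many branches, and we do not decide whether order $2$ suffices when $d\ge3$. Also, the bound in Theorem~\ref{th:two}~(i) is still far from the experimental value $-0.103\ldots$ of \cite{Lab}.

\section{$d$-dimensional continued fraction algorithms}\label{sec:gen}

This section collects facts that hold for all full algorithms. Let $\bone=\tr(1,\dots,1)$. For $B\in\cM_n$, the entries of $\bq=\tr B\bone$ are the column sums of $B$. We write $h(B)=\|\bq\|_\infty$, which is the operator norm of $B$ for $\|\cdot\|_1$, and $\delta(B)$ for the $\|\cdot\|_1$-diameter of $\Delta_B$. It is classical (cf.\ \cite[Proposition~5.2]{Vee}) that
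\begin{equation}\label{eq:jac}
\operatorname{Jac}\psi_B(\bx)=\frac{|\det B|}{\langle\bq,\bx\rangle^n},\qquad m(\Delta_B)=\frac{|\det B|}{q_1\cdots q_n}.
\end{equation}
These formulas hold for nonsingular nonnegative real matrices as well. For $\bq\in\R^n_{>0}$ let $m_\bq$ be the probability measure on $\Delta$ with density $q_1\cdots q_n\langle\bq,\bx\rangle^{-n}$ with respect to $m$. If $B$ is a product of $k$ matrices of a full algorithm and $\bx$ is uniformly distributed in the cylinder $\Delta_B$, then $f^k\bx$ has law $m_{\tr B\bone}$. Applying \eqref{eq:jac} to $\operatorname{diag}(\bq)$ and $\operatorname{diag}(\bq)B$, we get
\begin{equation}\label{eq:mq}
m_\bq(\Delta_B)=|\det B|\prod_{j=1}^n\frac{q_j}{(\tr B\bq)_j}\qquad(\bq\in\R^n_{>0}).
\end{equation}

We also use the following consequence of the contraction of the Hilbert metric by positive matrices.

\begin{lemma}[{see \cite[pp.~91--95]{Fur} and \cite[Lemma~2.2]{ILT}}]\label{lem:birk}
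If a sequence $(N_k)_{k\in\N}$ in $\cM_n$ contains infinitely many occurrences of a fixed block with positive product, then the simplices $\Delta_{N_0\cdots N_k}$ shrink to a single point, and this point has positive coordinates.
\end{lemma}

Approximation errors are described by a $d$-dimensional cocycle, an idea that goes back to \cite{Lag93}. For $\bx\in\Delta$ let $\pi_\bx\bz=\bz-\langle\bone,\bz\rangle\bx$ be the projection to $\bone^\perp$ along $\bx$. For $\bx\in\Delta_B$ set
\[
D(B,\bx)=\pi_\bx B|_{\bone^\perp}\colon\ \bone^\perp\to\bone^\perp .
\]
Operator norms on $\bone^\perp$ are taken with respect to $\|\cdot\|_1$. The extreme points of the unit ball of $\bone^\perp$ are the vectors $\frac12(\be_i-\be_j)$. So if $\bb_1,\dots,\bb_n$ are the columns of $B$, then
\begin{equation}\label{eq:norm}
\|D(B,\bx)\|=\tfrac12\max_{i,j}\|\pi_\bx(\bb_i-\bb_j)\|_1 .
\end{equation}
For the same reason, the restriction of a column-stochastic matrix to $\bone^\perp$ has norm at most $1$, with equality if and only if two columns have disjoint supports. Let $S_i(\bx)$ be the identity matrix with its $i$-th column replaced by $\bx$. Part (iii) of the next lemma is a variant of an observation in \cite{AD}.

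\begin{lemma}\label{lem:D}
Let $\bx=\psi_B(\bx')$ with $\bx'\in\Delta$.
\begin{itemize}
\item[(i)] We have $\pi_\bx B=D(B,\bx)\pi_{\bx'}$. The inverse of $D(B,\bx)$ is $\pi_{\bx'}B^{-1}|_{\bone^\perp}$. If $\bx'\in\Delta_{B'}$, then $D(BB',\bx)=D(B,\bx)D(B',\bx')$.
\item[(ii)] We have $\|D(B,\bx)\|\le\max_j\|\pi_\bx\bb_j\|_1\le2\|D(B,\bx)\|$ and $\|D(B,\bx)\|\le h(B)\delta(B)$.
\item[(iii)] If $B=R_i$, then $D(B,\bx)=S_i(\bx)|_{\bone^\perp}$. In particular, $\|D(R_i,\bx)\|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $B\bx'$ is parallel to $\bx$. Part (ii) follows from \eqref{eq:norm}, from $\pi_\bx\bb_j=D(B,\bx)(\be_j-\bx')$, and from $\pi_\bx\bb_j=\|\bb_j\|_1(\psi_B(\be_j)-\bx)$. For $\bz\in\bone^\perp$ we have $R_i\bz=\bz-z_i\be_i$, hence $\pi_\bx R_i\bz=\bz+z_i(\bx-\be_i)=S_i(\bx)\bz$.
\end{proof}

For a full algorithm put $D_k(\bx)=D(B_k(\bx),\bx)$, so that $D_{k+l}(\bx)=D_k(\bx)D_l(f^k\bx)$. The splittings $\R^n=\R\bx\oplus\bone^\perp$ have angles bounded away from zero. With respect to these splittings at $f^k\bx$ and at $\bx$,
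\begin{equation}\label{eq:tri}
B_k(\bx)\text{ is block triangular with diagonal blocks }\|B_k(\bx)f^k\bx\|_1\ge1\text{ and }D_k(\bx).
\end{equation}
The Lyapunov spectrum of a bounded block triangular cocycle with bounded inverse is the union of the spectra of its diagonal blocks. This leads to the following version of \cite[Theorem~4.1]{Lag93}.

\begin{lemma}\label{lem:exp}
Let $(\Delta,f)$ be a full algorithm with an ergodic invariant probability measure $\mu$ equivalent to $m$. Then $\lambda_1>0$, and the Lyapunov exponents of $D_k$ are $\lambda_2,\dots,\lambda_n$. In particular,
\begin{equation}\label{eq:king}
\lambda_2=\inf_{k\ge1}\frac1k\int\log\|D_k\|\,d\mu .
\end{equation}
If $\lambda_2<0$, then the cylinders containing $\bx$ shrink to $\bx$ a.e., some product of matrices of the algorithm is positive, and $\eta^*=1-\lambda_2/\lambda_1$ a.e.
\end{lemma}

\begin{proof}
We have $h(B_k)\min_i(f^k\bx)_i\le\|B_kf^k\bx\|_1\le h(B_k)$, and a.e.\ orbit returns infinitely often to a compact subset of the interior of $\Delta$. So the scalar block in \eqref{eq:tri} has exponent $\lambda_1$. This exponent equals $\int\log\|M(\bx)f\bx\|_1\,d\mu$, which is positive because no $M\in\cP$ is a permutation matrix. The remaining exponents belong to $D_k$, and Kingman's theorem gives \eqref{eq:king}.

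Let $\lambda_2<0$. By Lemma~\ref{lem:D}~(ii), for a.e.\ $\bx$ the columns $\bb_j$ of $B_k(\bx)$ satisfy
\[
\max_j\|\pi_\bx\bb_j\|_1=e^{(\lambda_2+o(1))k},\qquad\max_j\|\bb_j\|_1=e^{(\lambda_1+o(1))k}.
\]
Thus $\eta^*(\bx)\ge1-\lambda_2/\lambda_1$. Moreover, $\bb_j/\|\bb_j\|_1\to\bx$, so the cylinders shrink and some product $P$ is positive. By ergodicity, $B_k(\bx)$ ends with the factor $P$ for infinitely many $k$. For these $k$ the norms of the columns have bounded ratios, which gives $\eta^*(\bx)\le1-\lambda_2/\lambda_1$.
\end{proof}

\section{Ergodicity}\label{sec:erg}

In this section we study the first return to $H$. For Theorem~\ref{th:main} it is essential that the estimates do not depend on how $H$ is tiled. From now on, constants implied by $\ll$ and $O(\cdot)$ depend only on $d$.

For the original Reverse algorithm the column sums of $B_k$ satisfy the triangle inequality \cite[Lemma~3.2]{ILT}. We replace this by a more flexible condition. Let
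\[
K=\{\bq\in\R^n_{>0}:\ \|\bq\|_\infty\le2(q_j+q_l)\text{ for all }j\ne l\}.
\]
If $q_i$ is a smallest coordinate of $\bq\in K$, then
\begin{equation}\label{eq:K}
q_j\ge\tfrac14\|\bq\|_\infty\quad(j\ne i),\qquad
\tfrac14\|\bq\|_\infty\le\langle\bq,\bx\rangle\le\|\bq\|_\infty\quad(\bx\in\Delta,\ x_i\le\tfrac12).
\end{equation}
Indeed, $q_j$ and $\langle\bq,\bx\rangle$ are at least the mean of the two smallest coordinates of $\bq$. The second estimate applies to every $\bx\in H$.

We call a full algorithm \emph{tame} if $\cP$ contains $R_1,\dots,R_n$ and $\tr MK\subset K$ for all $M\in\cP$. Since $\bone\in K$, each product $B$ of matrices of a tame algorithm satisfies $\tr B\bone\in K$.

\begin{lemma}\label{lem:tame}
Let $M\in\cM_n$ have column sums $h_1,\dots,h_n$. Then $\tr MK\subset K$ in each of the following cases.
\begin{itemize}
\item[(a)] $M=R_i$ for some $i$.
\item[(b)] $\Delta_M\subset H$ and $h_1=\dots=h_n$.
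\item[(c)] $\Delta_M\subset H$, $\delta(M)\le\frac12$, and $h(M)\le h_j+h_l$ for all $j\ne l$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\bq\in K$ and $\bq'=\tr M\bq$. In case (a), $q_i'=q_i$ and $q_j'=q_i+q_j$ for $j\neq i$. So $q'_i$ is the smallest coordinate, and for each $j\ne i$ we have
\[
\|\bq'\|_\infty\le q_i+\|\bq\|_\infty\le3q_i+2q_j\le2(q_i'+q_j').
\]
In the other cases $q_j'=h_j\langle\bq,\ba_j\rangle$ with $\ba_j=\psi_M(\be_j)\in H$. In case (b), \eqref{eq:K} gives $\|\bq'\|_\infty\le4\min_jq_j'$, which suffices. In case (c), since $\ba_i-\ba_j\in\bone^\perp$,
\[
\langle\bq,\ba_i-\ba_j\rangle\le\tfrac12\|\bq\|_\infty\|\ba_i-\ba_j\|_1\le\tfrac14\|\bq\|_\infty\le\langle\bq,\ba_j\rangle
\]
for all $i,j$. Hence $q_i'\le(h_j+h_l)\langle\bq,\ba_i\rangle\le2(q_j'+q_l')$ whenever $j\ne l$.
\end{proof}

\begin{lemma}\label{lem:small}
If $Q\ge2n$, each simplex of a Delaunay triangulation of $V_Q$ has $\|\cdot\|_1$-diameter at most $\frac12$.
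\end{lemma}

\begin{proof}
Let $\ba,\ba'$ be vertices of a Delaunay simplex with circumcenter $\bc$ and circumradius $r$, and let $\bu=\frac12(\ba+\ba')$. The polytope
\[
\{\by\in\R^n:\ \langle\bone,\by\rangle=2n,\ \lfloor2nu_i\rfloor\le y_i\le\lceil2nu_i\rceil\text{ for all }i\}
\]
contains $2n\bu$, is contained in $2nH$, and has integer vertices. So $\bu$ is a convex combination $\sum\theta_j\bp_j$ of points $\bp_j\in V_Q$ whose $i$-th coordinates lie, for each $i$, in an interval of length $\frac1{2n}$. Bounding the variance of each coordinate gives $\sum\theta_j\|\bp_j-\bu\|_2^2\le\frac1{16n}$. By the Delaunay property,
\[
r^2\le\sum\theta_j\|\bp_j-\bc\|_2^2=\|\bu-\bc\|_2^2+\sum\theta_j\|\bp_j-\bu\|_2^2\le r^2-\tfrac14\|\ba-\ba'\|_2^2+\tfrac1{16n}.
\]
Thus $\|\ba-\ba'\|_1\le\sqrt n\,\|\ba-\ba'\|_2\le\frac12$.
\end{proof}

Let $\rho(\bx)=\min\{k\ge0:f^k\bx\in H\}$ be the entrance time to the hole. It involves only the branches $R_i$, so it is the same function for all tame algorithms.

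\begin{lemma}\label{lem:escape}
We have $\int\rho\,dm<\infty$.
\end{lemma}

\begin{proof}
For a nonempty word $w=w_1\cdots w_k$ over $\{1,\dots,n\}$ put $R_w=R_{w_1}\cdots R_{w_k}$ and $\Delta_w=\Delta_{R_w}$. Then $\int\rho\,dm=\sum_wm(\Delta_w)$. Let $W$ be the set of words with $k=1$ or $w_{k-1}\ne w_k$.

Take $w\in W$ with last letter $i$, and let $\bq=\tr R_w\bone=\tr R_i\bq^-$. Either $\bq^-=\bone$, or the smallest coordinate of $\bq^-\in K$ has index $w_{k-1}\ne i$. So $q_i^-\ge\frac14\|\bq^-\|_\infty$ by \eqref{eq:K}, and therefore $q_i\le q_j\le5q_i$ for all $j$. In particular $m_\bq\ge5^{-n}m$, whence
\[
m\big(\Delta_w\cap\{\rho=|w|\}\big)=m(\Delta_w)\,m_\bq(H)\ge5^{-n}m(H)\,m(\Delta_w).
\]
The sets on the left are disjoint up to null sets. Thus $\sum_{w\in W}m(\Delta_w)\le5^n/m(H)$. By \eqref{eq:mq},
\[
m(\Delta_{wi^\ell})=m(\Delta_w)\prod_{j\ne i}\frac{q_j}{q_j+\ell q_i}\le m(\Delta_w)\Big(1+\frac\ell5\Big)^{-d}\qquad(\ell\ge0).
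\]
Each nonempty word has the form $wi^\ell$ with such $w$ and $i$. The sum over $\ell$ converges because $d\ge2$.
\end{proof}

\begin{proposition}\label{prop:erg}
Each tame algorithm has an ergodic invariant probability measure $\mu$ equivalent to $m$. The normalized restrictions $\mu_H$ and $m_H$ of $\mu$ and $m$ to $H$ satisfy $4^{-n}m_H\le\mu_H\le4^nm_H$.
\end{proposition}

\begin{proof}
The return time $r=1+\rho\circ f$ is $m$-integrable on $H$. This follows from Lemma~\ref{lem:escape}, because $f$ has finitely many branches and their inverses have bounded Jacobians. Let $F=f^r\colon H\to H$ be the first return map. Its inverse branches are the maps $\psi_{MR_w}|_H$, where $M\in\cP$ with $\Delta_M\subset H$ and $w$ is a possibly empty word. By \eqref{eq:jac} and \eqref{eq:K}, the Jacobian of each inverse branch of each iterate $F^k$ varies on $H$ by a factor of at most $4^n$. So for each $F$-cylinder $Z$ of rank $k$ and each Borel set $E\subset H$,
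\begin{equation}\label{eq:renyi}
4^{-n}m_H(E)\le m_H(F^{-k}E\mid Z)\le4^nm_H(E).
\end{equation}

We now follow R\'enyi's argument. By \eqref{eq:renyi}, the densities of $F^k_*m_H$ lie between $4^{-n}$ and $4^n$. A weak limit point of their Ces\`aro means defines an $F$-invariant probability measure $\nu$ whose density obeys the same bounds. Fix $M\in\cP$ with $\Delta_M\subset H$. The matrix $MR_1\cdots R_n$ is positive, and by \eqref{eq:renyi} a.e.\ orbit uses this branch of $F$ infinitely often. By Lemma~\ref{lem:birk}, the cylinders generate the Borel $\sigma$-algebra modulo null sets. An $F$-invariant set $E$ has relative measure at least $4^{-n}m_H(E)$ in every cylinder. Martingale convergence gives $m_H(E)\in\{0,1\}$, so $\nu$ is ergodic.

The tower measure $\sum_{k\ge0}f^k_*(\nu|_{\{r>k\}})$ is $f$-invariant and ergodic, and it is finite since $r$ is integrable. It is absolutely continuous and restricts to $\nu$ on $H$. As $f(H)=\Delta$, the term $k=1$ has positive density on $\Delta\setminus H$. Its normalization is the required measure $\mu$.
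\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:erg}]
The matrices attached to the Delaunay simplices have all their column sums in $(Q/2,Q]$. For $Q=2$ they satisfy condition (b) of Lemma~\ref{lem:tame}. For $Q\ge2n$ they satisfy condition (c), by Lemma~\ref{lem:small}. So the algorithm is tame and Proposition~\ref{prop:erg} applies.
\end{proof}

\section{The second Lyapunov exponent}\label{sec:lyap}

Here we prove Theorem~\ref{th:main}. The Arnoux--Rauzy steps never increase the norm of $D_k$. We first show that, between two visits to $H$, they also contribute only a bounded amount to the mean of $\log h(B_k)$.

\begin{lemma}\label{lem:growth}
Uniformly for $\bq\in K$,
\[
\int\log\frac{\|\tr B_{\rho(\bx)}(\bx)\,\bq\|_\infty}{\|\bq\|_\infty}\,dm_\bq(\bx)\ll1 .
\]
\end{lemma}

\begin{proof}
Let $q_i$ be a smallest coordinate of $\bq$, and let $\ell(\bx)\ge0$ be the number of consecutive matrices $R_i$ at the start of the expansion of $\bx$. Put $\bq_\ell=\tr R_i^\ell\bq\in K$ and
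\[
G_\ell=\frac{\|\bq_\ell\|_\infty}{\|\bq\|_\infty}=1+\frac{\ell q_i}{\|\bq\|_\infty}.
\]
By \eqref{eq:mq}, $m_\bq\{\ell(\bx)\ge\ell\}=\prod_{j\ne i}q_j/(q_j+\ell q_i)\le G_\ell^{-1}$. So $m_\bq\{G_{\ell(\bx)}\ge t\}\le1/t$ for $t\ge1$, and $\int\log G_{\ell(\bx)}\,dm_\bq\le1$.

Given $\ell(\bx)=\ell$, the law of $f^\ell\bx$ is $m_{\bq_\ell}$ conditioned on $\{x_i\le\frac12\}$. The $i$-th coordinate of $\bq_\ell$ is still a smallest one. By \eqref{eq:K}, this law has density at most $4^n/m(H)$ with respect to $m$. Each of the remaining $\rho(f^\ell\bx)$ Arnoux--Rauzy steps at most doubles the maximum norm. So the integral is at most $1+4^nm(H)^{-1}\log2\int\rho\,dm$, which is finite by Lemma~\ref{lem:escape}.
\end{proof}

\begin{proposition}\label{prop:crit}
Each tame algorithm satisfies
\[
\frac{\lambda_1}{\mu(H)}\le\int_H\log h(M(\bx))\,d\mu_H+O(1),\qquad
\frac{\lambda_2}{\mu(H)}\le\int_H\log\big(h(M(\bx))\,\delta(M(\bx))\big)\,d\mu_H .
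\]
\end{proposition}

\begin{proof}
The second estimate follows from \eqref{eq:king} with $k=1$ and Lemma~\ref{lem:D}~(ii),~(iii). The mean return time to $H$ is $1/\mu(H)$, and $h$ is submultiplicative. So the ergodic theorem for the first return map gives
\[
\frac{\lambda_1}{\mu(H)}\le\int_H\log h\big(B_{r(\bx)}(\bx)\big)\,d\mu_H .
\]
For $\bx\in\Delta_M\subset H$ and $\bq=\tr M\bone$ we have $h(M)=\|\bq\|_\infty$ and $h(B_{r(\bx)}(\bx))=\|\tr B_{\rho(f\bx)}(f\bx)\bq\|_\infty$. If $\bx$ is uniform in $\Delta_M$, then $f\bx$ has law $m_\bq$. By Lemma~\ref{lem:growth}, the nonnegative function $\log h(B_{r(\bx)}(\bx))-\log h(M(\bx))$ has $m_H$-integral $O(1)$. Since $\mu_H\le4^nm_H$, the first estimate follows.
\end{proof}

Next we show that a typical Delaunay simplex has diameter of order at most $\varepsilon=Q^{-1-1/d}$. For a Reverse algorithm of order $Q$ and $\bx\in H$ put
\[
T(\bx)=\max\{2,\ \delta(M(\bx))/\varepsilon\}.
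\]

\begin{lemma}\label{lem:del}
We have $\int_H\log T\,dm\ll1$.
\end{lemma}

\begin{proof}
Balls and distances in this proof are Euclidean and taken in the affine hull of $\Delta$. Let $W_Q$ be the set of points $\bb/p$ with $\bb\in\Z^n$ and $1\le p=\langle\bone,\bb\rangle\le Q$, so that $V_Q=W_Q\cap H$. For $t\ge1$ let $E_t$ be the set of points of $\Delta$ at distance at least $t\varepsilon$ from $W_Q$.

By Dirichlet's theorem, for each $\bu\in\Delta$ there are integers $1\le p\le Q$ and $0\le b_1,\dots,b_d\le p$ with $|pu_i-b_i|\le Q^{-1/d}$ for $i\le d$. The corresponding point of $W_Q$ is within $2d/(pQ^{1/d})$ of $\bu$. If $\bu\in E_t$, this forces $p\le2dQ/t$. Therefore
\begin{equation}\label{eq:Et}
m(E_t)\ll\sum_{1\le p\le2dQ/t}(p+1)^d\,(pQ^{1/d})^{-d}\ll\frac1t .
\end{equation}

Let $X_t=\{\bx\in H:\delta(M(\bx))\ge4\sqrt n\,t\varepsilon\}$, and let $X_t'$ consist of the points of $X_t$ at distance more than $4t\varepsilon$ from $\partial H$. Then $m(X_t\setminus X'_t)\ll t\varepsilon$. For $\bx\in X_t'$, the Delaunay simplex containing $\bx$ has circumradius at least $2t\varepsilon$. Contracting its circumscribed ball towards $\bx$, we obtain a closed ball of radius $2t\varepsilon$ that contains $\bx$. This ball lies in $H$, so its interior avoids $W_Q$. The concentric ball of radius $t\varepsilon$ lies in $E_t$ and within distance $3t\varepsilon$ of $\bx$. Fubini's theorem, applied to the pairs $(\bx,\bu)\in X'_t\times E_t$ at distance at most $3t\varepsilon$, gives $m(X_t')\le3^dm(E_t)$. By \eqref{eq:Et},
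\[
m(X_t)\ll t^{-1}+t\varepsilon .
\]
For $t>1/\varepsilon$ the set $X_t$ is empty. For $1\le t\le1/\varepsilon$ we get $m(X_t)\le m(X_{\sqrt t})\ll t^{-1/2}$. This tail estimate implies the lemma.
\end{proof}

For the unimodular refinement we need the following subdivision lemma. Apart from its last inequality, it is a form of a theorem of von Thaden \cite{vT}. Appendix~\ref{sec:app} contains a short proof.

\begin{lemma}\label{lem:uni}
There is $c=c(d)>0$ with the following property. For each $M\in\cM_n$, the simplex $\Delta_M$ can be tiled by finitely many simplices $\Delta_{M'}$, $M'\in\cM_n$, such that
\[
|\det M'|=1,\qquad h(M')\le|\det M|^c\,h(M),\qquad h(M')\le h_j'+h_l'\quad(j\ne l),
\]
where $h_1',\dots,h_n'$ are the column sums of $M'$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take a Reverse algorithm of order $Q\ge2n$. For $\bx\in H$, the matrix $M=M(\bx)$ satisfies $h(M)\le Q$ and $\delta(M)\le\varepsilon T(\bx)$. By \eqref{eq:jac},
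\[
|\det M|\le Q^nm(\Delta_M)\ll Q^n\delta(M)^d\le T(\bx)^d .
\]
Apply Lemma~\ref{lem:uni} to all these matrices. Subdivision does not increase diameters, so the resulting unimodular refinement is tame by Lemmas~\ref{lem:tame} and~\ref{lem:small}. Proposition~\ref{prop:erg} provides its invariant measure.

Now let $N(\bx)$ be the matrix used at $\bx\in H$ by either of the two algorithms, and let $\mu$ be the invariant measure of that algorithm. In both cases, since $T\ge2$,
\[
\log h(N(\bx))\le\log Q+O(\log T(\bx)),\qquad
\log\delta(N(\bx))\le-\Big(1+\frac1d\Big)\log Q+\log T(\bx).
\]
Lemma~\ref{lem:del} and $\mu_H\le4^nm_H$ give $\int\log T\,d\mu_H\ll1$. By Proposition~\ref{prop:crit} there is $C=C(d)>0$ with
\[
0<\lambda_1\le\mu(H)(\log Q+C),\qquad\lambda_2\le-\mu(H)\Big(\frac1d\log Q-C\Big).
\]
If $\log Q>dC$, then $\lambda_2<0$ and
\[
-\frac{\lambda_2}{\lambda_1}\ge\frac{\frac1d\log Q-C}{\log Q+C}\ge\frac1d-\frac{2C}{\log Q}.
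\]
The formula for $\eta^*$ is contained in Lemma~\ref{lem:exp}.
\end{proof}

\section{Dirichlet's exponent is not attained}\label{sec:dir}

The proof of Theorem~\ref{th:upper} rests on Ledrappier's invariance principle. We state it for the shift $\Sigma$ on $\Omega=\cP^\Z$ with an ergodic invariant probability measure. Let $L\colon\Omega\to\mathrm{GL}(d,\R)$ be measurable, with $L$ and $L^{-1}$ bounded. A measurable family $(\xi_\omega)$ of probability measures on the projective space $\mathbb P(\R^d)$ is \emph{invariant} if $L(\omega)_*\xi_\omega=\xi_{\Sigma\omega}$ a.e. Invariant families always exist, by averaging and compactness of the fiber.

\begin{proposition}[{Ledrappier \cite[Theorem~1]{Led}; see also \cite{AV}}]\label{prop:led}
Suppose that $L(\omega)$ depends only on $(\omega_k)_{k\ge0}$ and that all Lyapunov exponents of the cocycle $L(\Sigma^{k-1}\omega)\cdots L(\omega)$ are equal. Then each invariant family coincides a.e.\ with a family that depends only on $(\omega_k)_{k\ge0}$.
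\end{proposition}

As in \cite{AV}, we will apply this in both directions of time. The two conclusions are compared by means of the next lemma, which requires $d\ge2$.

\begin{lemma}\label{lem:tomo}
Let $\by,\tilde\by\in\R^n_{>0}$. Let $\zeta$ and $\tilde\zeta$ be probability measures on $\mathbb P(\R^n)$ supported by $\mathbb P(\by^\perp)$ and $\mathbb P(\tilde\by^\perp)$, respectively. If $(\pi_\bx)_*\zeta=(\pi_\bx)_*\tilde\zeta$ for a.e.\ $\bx\in\Delta$, then $\zeta=\tilde\zeta$.
\end{lemma}

\begin{proof}
For $\bx\in\R^n_{>0}$ let $\phi_\bx\colon\by^\perp\to\tilde\by^\perp$ be the projection along $\bx$, which is an isomorphism. The hypothesis says that $(\phi_\bx)_*\zeta=\tilde\zeta$ for a.e.\ $\bx$. By continuity this holds for all $\bx\in\R^n_{>0}$. Fix $\bx$ and write $\phi_\bx\bz=\bz-t(\bz)\bx$ with $t(\bz)=\langle\tilde\by,\bz\rangle/\langle\tilde\by,\bx\rangle$.

As $n\ge3$, there is a nonzero $\bv\in\by^\perp\cap\tilde\by^\perp$ with $\bx+\bv\in\R^n_{>0}$. The automorphism $U\bz=\bz+t(\bz)\bv$ of $\by^\perp$ satisfies $\phi_{\bx+\bv}U=\phi_\bx$, hence $U_*\zeta=\zeta$. We have $U^k\bz=\bz+kt(\bz)\bv$ and $t(\bv)=0$. So no line $\R\bz$ with $t(\bz)\ne0$ is recurrent under $U$. By Poincar\'e recurrence, $\zeta$ is carried by $\{t=0\}$. There $\phi_\bx$ is the identity, so $\tilde\zeta=\zeta$.
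\end{proof}

In the next two lemmas, $(\Delta,f)$ is a full algorithm with an ergodic invariant probability measure $\mu$ equivalent to $m$, and we assume $\lambda_2<0$.

\begin{lemma}\label{lem:irr}
No subspace $\{0\}\ne V\subsetneq\R^n$ is invariant under all $M\in\cP$.
\end{lemma}

\begin{proof}
Let $V$ be such a subspace. For a.e.\ $\bx$ we have $\bx\notin V$, so $\pi_\bx$ is injective on $V$. We also have $\pi_\bx B_k(\bx)=D_k(\bx)\pi_{f^k\bx}\to0$. Therefore
\begin{equation}\label{eq:V}
B_k(\bx)|_V\to0\qquad\text{for a.e.\ }\bx .
\end{equation}
Since $B_k(\bx)$ maps nonzero integer vectors to nonzero integer vectors, $V$ is not rational. So $\mathbb Q^n$ is a faithful simple module over the $\mathbb Q$-algebra $\mathfrak A$ generated by $\cP$. Hence $\mathfrak A$ is semisimple, and so is $\mathfrak A\otimes_{\mathbb Q}\R$ because the characteristic is zero. Thus $V$ has an invariant complement. Applying \eqref{eq:V} to this complement as well gives $B_k(\bx)\to0$, which is absurd.
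\end{proof}

By Lemma~\ref{lem:exp}, a.e.\ point of $\Delta$ is determined by its sequence of matrices. So the natural extension of $(\Delta,f,\mu)$ is an ergodic shift $(\Omega,\Sigma,\hat\mu)$. We identify $\omega\in\Omega$ with the pair $(\omega^-,\bx)$, where $\omega^-=(\omega_k)_{k<0}$ and $M(f^k\bx)=\omega_k$ for $k\ge0$. Let $\mu^-$ be the law of $\omega^-$.

Some block with positive product occurs infinitely often in a.e.\ $\omega^-$. By Lemma~\ref{lem:birk}, the directions of
\[
\bq_k={}^t\omega_{-1}\cdots{}^t\omega_{-k}\bone
\]
converge to that of a positive vector $\by=\by(\omega)\in\Delta$, which depends only on $\omega^-$. The vector $\by(\Sigma\omega)$ is parallel to ${}^t\omega_0\,\by(\omega)$.

\begin{lemma}\label{lem:prod}
The conditional law of $\bx$ given $\omega^-$ is $m_\by$. In particular, $\hat\mu$ is equivalent to $\mu^-\otimes m$.
\end{lemma}

\begin{proof}
Let $g=d\mu/dm$, and let $g_k$ be obtained by averaging $g$ with respect to $m$ over each cylinder of rank $k$. Then $g_k\to g$ in $L^1(m)$. The joint law of $(\omega_{-k},\dots,\omega_{-1},\bx)$ is the image of $g\,m$ under $\bu\mapsto(M(\bu),\dots,M(f^{k-1}\bu),f^k\bu)$. Replacing $g$ by $g_k$ preserves the law of the $k$ matrices and turns the conditional law of $\bx$ into $m_{\bq_k}$.

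Let $\alpha$ be a function of finitely many coordinates of $\omega^-$ and $\beta$ a measurable function on $\Delta$, both bounded by $1$ in modulus. For large $k$ we obtain
\[
\Big|\int\alpha(\omega^-)\beta(\bx)\,d\hat\mu-\int\alpha(\omega^-)\int\beta\,dm_{\bq_k}\,d\mu^-\Big|\le\|g-g_k\|_{L^1(m)} .
\]
Since $\by$ is positive, $m_{\bq_k}\to m_\by$ in total variation for a.e.\ $\omega^-$. Letting $k\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Suppose that $\lambda_1+d\lambda_2\le0$. Because
\[
\lambda_1+d\lambda_2\ge\lambda_1+\dots+\lambda_n=\int\log|\det M(\bx)|\,d\mu\ge0,
\]
we get $\lambda_2=\dots=\lambda_n=-\lambda_1/d<0$. Thus Lemmas~\ref{lem:irr} and~\ref{lem:prod} apply.

The maps $L(\omega)=D_1(\bx)^{-1}$ on $\bone^\perp$ generate the cocycle $D_k(\bx)^{-1}$, whose exponents are all equal by Lemma~\ref{lem:exp}. By Proposition~\ref{prop:led} there is an invariant family $(\xi_\bx)$ that depends only on $\bx$. Since $\pi_\bx\colon\by^\perp\to\bone^\perp$ is an isomorphism, there is a unique probability measure $\zeta_\omega$ on $\mathbb P(\by^\perp)$ with
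\begin{equation}\label{eq:zeta}
(\pi_\bx)_*\zeta_\omega=\xi_\bx .
\end{equation}
We have $\omega_0^{-1}\,\by(\omega)^\perp=\by(\Sigma\omega)^\perp$ and $\pi_{f\bx}\,\omega_0^{-1}=L(\omega)\pi_\bx$. Hence
\begin{equation}\label{eq:back}
(\omega_{-1})_*\zeta_\omega=\zeta_{\Sigma^{-1}\omega}\qquad\text{a.e.}
\end{equation}

Consider the maps $\omega_{-1}\colon\by(\omega)^\perp\to\by(\Sigma^{-1}\omega)^\perp$, written in orthonormal bases that depend measurably on $\by$. They form a cocycle over $\Sigma^{-1}$ that is bounded, has a bounded inverse, and depends only on $\omega^-$. It is measurably conjugate to the inverse of the cocycle $L$. By recurrence, the conjugacy and its inverse are bounded along a subsequence of a.e.\ orbit, so the exponents of this cocycle are all equal too. By \eqref{eq:back} and Proposition~\ref{prop:led} with time reversed, $\zeta_\omega=\zeta_{\omega^-}$ depends only on $\omega^-$.

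By Lemma~\ref{lem:prod} and Fubini's theorem, for a.e.\ $\omega^-$ the identity \eqref{eq:zeta} holds for $m$-a.e.\ $\bx$. Lemma~\ref{lem:tomo} shows that $\zeta_{\omega^-}$ is a.e.\ equal to a single measure $\zeta$. By \eqref{eq:back}, each $M\in\cP$ preserves $\zeta$, and hence the linear span of its support. This span is nonzero and lies in a hyperplane, contradicting Lemma~\ref{lem:irr}.
\end{proof}

\section{The $2$-dimensional Reverse algorithm}\label{sec:two}

In this section $n=3$ and the matrices are those of \eqref{eq:M}. Since $M_4\bz=-\bz$ on $\bone^\perp$, we have $D(M_4,\bx)=-\mathrm{Id}$. Let $(i_k)\in\{1,2,3,4\}^\N$, $B_k=M_{i_0}\cdots M_{i_{k-1}}$, and $\bx\in\bigcap_k\Delta_{B_k}$. Put $\bx^{(k)}=\psi_{B_k}^{-1}(\bx)$ and $D_k=D(B_k,\bx)$. By Lemma~\ref{lem:D},
\begin{equation}\label{eq:stoch}
D_k=\pm\prod_{j<k,\ i_j\ne4}S_{i_j}(\bx^{(j)})\Big|_{\bone^\perp},\qquad\text{hence}\quad\|D_k\|\le1,
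\end{equation}
where $j$ increases from left to right. So each column $\bb$ of $B_k$ satisfies $\|\pi_\bx\bb\|_1\le2$. The sum of the entries of $B_k$ increases strictly, so the direction of a longest column tends to $\bx$. Thus $\bx$ is determined by the sequence $(i_k)$, and $D_k$ is defined over the whole shift space.

\begin{proof}[Proof of Theorem~\ref{th:two}~(ii)]
Let $\lambda=\inf_k\frac1k\int\log\|D_k\|$ be the top exponent of $D_k$ for the given measure. Then $\lambda\le0$ by \eqref{eq:stoch}. The scalar block in \eqref{eq:tri} has a nonnegative exponent, so $\lambda_2=\lambda$.

Let $\{i,j,l\}=\{1,2,3\}$. If only $M_i$ and $M_4$ occur, then $D_k(\be_j-\be_l)=\pm(\be_j-\be_l)$. If only $M_i$ and $M_j$ occur, then all $\bx^{(k)}$ lie on the edge $\{x_l=0\}$, because both matrices map this edge into itself. The $l$-th column of the product in \eqref{eq:stoch} is then $\be_l$, and the other columns have $l$-th entry zero. In both cases $\|D_k\|=1$ for all $k$, so $\lambda=0$.

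Now let at least three matrices have positive probability. Almost surely, each of them occurs infinitely often. For $i\le3$, the matrix $M_i$ adds $i$ to the support of a nonzero nonnegative vector. The matrix $M_4$ turns a support of size one into one of size two, and a larger support into the full one. So a product is positive if it contains $M_4$ twice, or a block made up of $M_1,M_2,M_3$ in which all three appear. Hence all $\bx^{(j)}$ are positive.

Multiplying a nonsingular nonnegative matrix on the right by $S_i(\bx^{(j)})$ therefore makes its $i$-th column positive and leaves the other columns unchanged. At least two of $M_1,M_2,M_3$ occur, so for large $k$ the product in \eqref{eq:stoch} has two positive columns. Then $\|D_k\|<1$. Thus $\int\log\|D_k\|<0$ for some $k$, and $\lambda<0$.
\end{proof}

Each single step has $\|D_1\|=1$. The numerical bound comes from averaging over the four preimages of a point, which contracts every vector.

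\begin{proof}[Proof of Theorem~\ref{th:two}~(i)]
By \cite{AL} (see also \cite[Section~1]{ILT}), the invariant probability measure $\mu$ has the density
\[
g(\bu)=\frac4{\pi^2(1-u_1)(1-u_2)(1-u_3)}
\]
with respect to $du_2\,du_3$. Given $f\bx=\bu$, we have $\bx=\psi_{M_a}(\bu)$ with conditional probability $p_a(\bu)=g(\psi_{M_a}\bu)\operatorname{Jac}\psi_{M_a}(\bu)/g(\bu)$, for $1\le a\le4$. Let $\{i,j,l\}=\{1,2,3\}$. The point $\psi_{M_i}(\bu)$ has the coordinates $1,u_j,u_l$ divided by $2-u_i$, and the Jacobian is $(2-u_i)^{-3}$. Therefore
\begin{equation}\label{eq:p}
g(\bu)p_i(\bu)=\frac4{\pi^2(1-u_i)(1+u_j)(1+u_l)} .
\end{equation}

Let $\bz=\frac12(\be_i-\be_j)$. By Lemma~\ref{lem:D}~(iii), $\|D_1(\psi_{M_a}\bu)\bz\|_1$ equals $1-\frac{u_j}{2-u_i}$ for $a=i$, it equals $1-\frac{u_i}{2-u_j}$ for $a=j$, and it equals $1$ for $a\in\{l,4\}$. Put
\[
\kappa(\bu)=\min_{i\ne j}\Big(\frac{p_i(\bu)u_j}{2-u_i}+\frac{p_j(\bu)u_i}{2-u_j}\Big)\in\big[0,\tfrac12\big].
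\]
By convexity,
\begin{equation}\label{eq:avg}
\sum_{a=1}^4p_a(\bu)\,\|D_1(\psi_{M_a}\bu)\bz\|_1\le(1-\kappa(\bu))\,\|\bz\|_1\qquad\text{for all }\bz\in\bone^\perp .
\end{equation}
Define
\[
I_k(\bz)=\int\|D_k(\bx)\bz\|_1\prod_{s=1}^k\big(1-\kappa(f^s\bx)\big)^{-1}\,d\mu(\bx).
\]
Write $D_k(\bx)=D_1(\bx)D_{k-1}(f\bx)$ and condition on $f\bx$. Then \eqref{eq:avg} and the invariance of $\mu$ give $I_k(\bz)\le I_{k-1}(\bz)\le\dots\le\|\bz\|_1$. We sum this over the three vectors $\frac12(\be_i-\be_j)$, $i<j$, and apply Jensen's inequality. This yields
\[
\int\log\|D_k\|\,d\mu\le\log3+k\int\log(1-\kappa)\,d\mu .
\]
By \eqref{eq:king}, $\lambda_2\le-\int\kappa\,d\mu$.

It remains to estimate this integral. For $0\le t<1$ let
\[
\varphi(t)=\frac{1+t}{(1-t)(2-t)}=\sum_{s\ge0}\Big(2-\frac3{2^{s+1}}\Big)t^s\ge\frac12+\frac54t+\frac{13}8t^2 .
\]
By \eqref{eq:p} and $(1+u_1)(1+u_2)(1+u_3)\le\frac{64}{27}$,
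\[
g(\bu)\kappa(\bu)=\frac{4\min_{i\ne j}\big(u_j\varphi(u_i)+u_i\varphi(u_j)\big)}{\pi^2(1+u_1)(1+u_2)(1+u_3)}\ge\frac{27}{16\pi^2}\min_{i\ne j}\big(u_j\varphi(u_i)+u_i\varphi(u_j)\big).
\]
Since $\varphi$ is increasing, the minimum is attained at the two smallest coordinates. By symmetry it suffices to average over the triangle $u_1\ge u_2\ge u_3$. There $u_2=\frac a2+\frac b3$ and $u_3=\frac b3$, where $(a,b)$ is uniform on $\{a,b\ge0,\ a+b\le1\}$. The mean of $a^rb^s$ is $2\,r!\,s!/(r+s+2)!$. So the means of $u_2+u_3$, $2u_2u_3$, and $u_2u_3(u_2+u_3)$ are $\frac7{18}$, $\frac7{108}$, and $\frac{17}{1080}$. As $\Delta$ has area $\frac12$ for $du_2\,du_3$, we conclude that
\[
\int\kappa\,d\mu\ge\frac{27}{32\pi^2}\Big(\frac12\cdot\frac7{18}+\frac54\cdot\frac7{108}+\frac{13}8\cdot\frac{17}{1080}\Big)=\frac{27}{32\pi^2}\cdot\frac{289}{960}=\frac{2601}{10240\,\pi^2}.\qedhere
\]
\end{proof}

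\section{Balancedness}\label{sec:bal}

Let $\btau$ be a sequence taken from a finite set of substitutions with incidence matrices in $\cM_n$. Let $B_k$ be the incidence matrix of $\tau_{[0,k)}$, and let $\bx\in\bigcap_k\Delta_{B_k}$. As before, $\bx^{(k)}=\psi_{B_k}^{-1}(\bx)$ and $D_k=D(B_k,\bx)$. A substitution is \emph{right proper} if the images of all letters end with the same letter. This is the case for the substitutions attached to $R_1,\dots,R_n$.

The following criterion combines known arguments; see \cite{BD,DHS} for letters and \cite{PS} for factors. We include the proof for completeness.

\begin{lemma}\label{lem:bal}
Suppose that $\sum_k\|D_k\|<\infty$, that $\min_j|\tau_{[0,k)}(j)|\to\infty$, and that infinitely many $\tau_k$ are right proper. Then $\cL_{\btau}$ is factor balanced.
\end{lemma}

\begin{proof}
Let $J$ bound the lengths of all words $\tau_k(j)$. Each prefix $p$ of $\tau_{[0,k)}(j)$, $k\ge1$, can be written as $\tau_{[0,k-1)}(p_{k-1})\cdots\tau_{[0,1)}(p_1)\,p_0$ with $|p_s|\le J$. By Lemma~\ref{lem:D}~(i),
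\[
\|\pi_\bx\bl(p)\|_1\le\sum_{s<k}\|D_s\pi_{\bx^{(s)}}\bl(p_s)\|_1\le2J\sum_{s\ge0}\|D_s\| .
\]
Taking differences of prefixes shows that $\pi_\bx\bl$ is bounded on $\cL_{\btau}$. The shifted sequence $\Sigma^k\btau$ has the operators $D_k^{-1}D_{k+s}$, whose norms are summable over $s$ as well. So, for each fixed $k$,
\begin{equation}\label{eq:letter}
\bl(w)-|w|\,\bx^{(k)}\quad\text{is bounded for }w\in\cL_{\Sigma^k\btau}.
\end{equation}

Fix a nonempty word $v$. Choose $k$ such that $\tau_{k-1}$ is right proper and all words $\tau_{[0,k-1)}(j)$ have length at least $|v|$. Then the words $\tau_{[0,k)}(j)$ have a common suffix $s$ of length $|v|-1$. Put $c_j=|s\,\tau_{[0,k)}(j)|_v$. Up to a prefix and a suffix of bounded length, each $u\in\cL_{\btau}$ equals $\tau_{[0,k)}(w)$, where $w$ is empty or belongs to $\cL_{\Sigma^k\btau}$. Counting the occurrences of $v$ according to the block in which they end, we see that $|u|_v-\sum_jc_j|w|_j$ is bounded. By \eqref{eq:letter}, there are constants $\alpha\ge0$ and $\beta>0$ such that $|u|_v-\alpha|w|$ and $|u|-\beta|w|$ are bounded. So $|u|_v-\frac\alpha\beta|u|$ is bounded on $\cL_{\btau}$.
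\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bal}]
(i) The matrix $P=M_1M_2M_3$ has the columns $\tr(4,2,1)$, $\tr(3,2,1)$, $\tr(2,1,1)$. The convex function $\bx\mapsto\|D(P,\bx)\|$ takes the values $\frac37,\frac12,\frac34$ at the vertices of $\Delta_P$, by \eqref{eq:norm}. So it is at most $\frac34$. Occurrences of $\sigma_1\sigma_2\sigma_3$ do not overlap, and all other steps have norm at most $1$. Hence $\|D_k\|\le(3/4)^{4\log k}$ for large $k$. This is summable because $4\log\frac43>1$. As $P$ is positive and $\sigma_1$ is right proper, Lemma~\ref{lem:bal} applies.

(ii) Let $\btau$ be the concatenation of the blocks $\sigma_1\sigma_2\sigma_3\sigma_4^{2L_j}$ with $L_j=9^j$, $j\ge1$. The number of occurrences of $\sigma_1\sigma_2\sigma_3$ among its first $k$ terms is $\log k/\log9+O(1)$, and $1/\log9>\frac25$.

Fix $j$, put $L=L_j$, and let $k$ be the position where the $j$-th run of $\sigma_4$ starts. Since $\sigma_4^2(1)=3112$, the word $w=\sigma_4^{2L-2}(3)\cdots\sigma_4^2(3)\,3$ is a prefix of $\sigma_4^{2L}(1)$. So $u_j=\tau_{[0,k)}(w)$ belongs to $\cL_{\btau}$. Since $M_4^2$ is the identity on $\bone^\perp$, Lemma~\ref{lem:D}~(i) gives
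\[
\pi_{\bx^{(k)}}\bl(w)=\sum_{s=0}^{L-1}\big(\be_3-\bx^{(k+2s)}\big).
\]
All points $\bx^{(k+2s)}$ in this sum lie in $H$. So this vector of $\bone^\perp$ has third coordinate at least $L/2$, and norm at least $L$.

If $\bz'=S_i(\bu)\bz$ with $\bz\in\bone^\perp$ and $\bu\in\Delta_{R_i}$, then $\bz=\bz'-z_i'(\bu-\be_i)/u_i$. Hence $\|\bz\|_1\le\|\bz'\|_1+2|z_i'|\le2\|\bz'\|_1$. The product \eqref{eq:stoch} for $D_k$ has $3j$ such factors, so
\[
\|\pi_\bx\bl(u_j)\|_1=\|D_k\pi_{\bx^{(k)}}\bl(w)\|_1\ge(9/8)^j .
\]
Suppose that $\cL_{\btau}$ were letter balanced with bound $C$. The words $\tau_{[0,s)}(1)$ have lengths tending to infinity and letter frequencies tending to $\bx$. Cutting them into blocks of length $|u_j|$ and letting $s\to\infty$ would give $\|\pi_\bx\bl(u_j)\|_\infty\le C$ for every $j$, a contradiction.

(iii) Since $\lambda_2<0$, the norms $\|D_k(\bx)\|$ decay exponentially for a.e.\ $\bx$. By ergodicity, the block $R_1,\dots,R_n$ occurs infinitely often a.e. Its product is positive and its substitutions are right proper, so Lemma~\ref{lem:bal} applies.
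\end{proof}

\appendix
\section{Unimodular subdivisions}\label{sec:app}

We prove Lemma~\ref{lem:uni}. The strategy of first turning the determinant into a power of $2$ is due to Bruns and von Thaden \cite{BvT}. The last step is the classical construction of Farey nets; see \cite{Gra}.

Let $M\in\cM_n$ have columns $\bb_j$, and let $\bb=\sum\alpha_j\bb_j$ be a nonzero integer vector with all $\alpha_j\ge0$. To \emph{subdivide $M$ at $\bb$} means to form, for each $j$ with $\alpha_j>0$, the matrix in which $\bb_j$ is replaced by $\bb$. This matrix has determinant $\alpha_j\det M$, and the new simplices tile $\Delta_M$. If a prime $p$ divides $\det M$, there are integers $a_j$, not all divisible by $p$, with
\begin{equation}\label{eq:rel}
\sum_ja_j\bb_j\equiv0\pmod p .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:uni}]
Let $s=\lfloor\log_2n\rfloor$ and let $p$ be an odd prime. Call a residue class modulo $p$ \emph{good} if it contains a number $2^eu$ with integers $0\le e\le s$ and $0\le u<p/2$. Suppose that the class of $2^sy$, $0<y<p$, is not good. Then the least nonnegative residues of $y,2y,\dots,2^sy$ all exceed $p/2$. So the first $s+1$ binary digits of $y/p$ equal $1$. This gives $2^{s+1}(p-y)\le p$, and even $2^{s+1}(p-y)\le p-1$ as $p$ is odd. Thus fewer than $(p-1)/n$ classes are not good.

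Suppose that $p$ divides $\det M$, and take $a_j$ as in \eqref{eq:rel}. By a union bound over $j$, there is $t\in\{1,\dots,p-1\}$ such that all $ta_j$ are good, say $ta_j\equiv2^{e_j}u_j$. Subdivide $M$ at $\frac1p\sum2^{e_j}u_j\bb_j$. All coefficients $\alpha_j=2^{e_j}u_j/p$ are at most $n$. So $h$ grows by a factor of at most $n^2$ and $|\det|$ by a factor of at most $n$. The odd part of $|\det|$ is at least halved, because $u_j<p/2$.

Put $N=|\det M|$ and repeat this with the new matrices. Along each chain of subdivisions, after at most $\log_2N$ steps, $|\det|$ is a power of $2$ not exceeding $N^{1+\log_2n}$. Then we use \eqref{eq:rel} with $p=2$ and subdivide with coefficients in $\{0,\frac12\}$. Each such step halves the determinant and multiplies $h$ by at most $n$. After at most $(2+\log_2n)\log_2N$ steps in total, we reach unimodular matrices with
\[
h\le L:=N^ch(M),\qquad c=2(2+\log_2n)\log_2n .
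\]

Finally, as long as one of these matrices has two distinct columns with $\|\bb_j\|_1+\|\bb_l\|_1\le L$, subdivide it at $\bb_j+\bb_l$. This preserves unimodularity and the bound $h\le L$. The sum of the entries increases strictly, so the process stops. The final matrices satisfy $h(M')\le L<h_j'+h_l'$ for all $j\ne l$.
\end{proof}

\end{document}
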